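\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\K}{\mathbf K}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\begin{center}
{\large\bf Exact convergence rates and Lebesgue constants for the prolate spheroidal wave functions.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\noindent{\bf Abstract}--- Spectral methods based on the Prolate Spheroidal Wave Functions (PSWFs) $\psi_{0,c},\dots,\psi_{n,c}$ take the bandwidth $c$ proportional to $n$. For every ratio $c/n$ below the critical value $\pi/2$, we find the exact geometric rate at which these functions approximate a given $f\in L^2([-1,1])$. It is determined by the largest level curve of an elliptic integral inside which $f$ is holomorphic. Unlike for polynomials, the rate saturates, and only the zero function beats the saturation value. We also prove that interpolation at the prolate--Lobatto points has Lebesgue constant of order $\log n$, uniformly in $c$, so that it converges at the same rate. As a consequence, we compute the best bandwidth for the functions holomorphic in a strip.

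\section{Introduction}

The PSWFs became a tool of signal analysis with the work of D.~Slepian, H.~Pollak and H.~Landau, which began in \cite{SP}; see \cite{ORX} for a detailed account. Let $I=[-1,1]$ and $c>0$. Let $B_c$ be the Paley--Wiener space of the functions in $L^2(\R)$ with spectrum in $[-c,c]$. The PSWFs $\psi_{n,c}\in B_c$ form an orthonormal basis of $L^2(I)$. They diagonalize the two operators
\[
\mathcal Q_cf(x)=\int_{-1}^1\frac{\sin c(x-y)}{\pi(x-y)}f(y)\,dy,\qquad
\mathcal L_cf=-\big((1-x^2)f'\big)'+c^2x^2f,
\]
with eigenvalues $\lambda_0(c)>\lambda_1(c)>\cdots$ and $\chi_0(c)<\chi_1(c)<\cdots$, respectively. We denote by $V_n$ the span of $\psi_{0,c},\dots,\psi_{n,c}$, and by $\Pi_n$ the orthogonal projection of $L^2(I)$ onto $V_n$.

For $c=0$, $V_n$ is the space of polynomials of degree at most $n$. Two classical facts make it a reliable numerical tool. By Bernstein's theorem, $f$ is approximated at the rate $e^{-n\rho}$ exactly when it is holomorphic inside the corresponding ellipse \cite{Walsh}. Moreover, interpolation at the Lobatto points loses only a factor $\log n$. When $c$ is fixed, the domains of convergence are still ellipses \cite{MS}.

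The PSWFs improve on polynomials when $c$ is proportional to $n$, and this is how they are used in spectral methods \cite{Boyd2,CGH,Wang2}. In that regime the basis changes with $n$, and the classical theory does not apply. The available results are mainly upper bounds for the error in terms of Sobolev norms \cite{BK3,CGH,Wang1}, together with numerical observations and conjectures \cite{Boyd1,Boyd2}. A.~Bonami and A.~Karoui \cite{BK1} proved uniform estimates for the PSWFs on $I$, and gave the choice of the bandwidth for a given signal as a motivation. Their estimates led to the sharp decay of the $\lambda_n(c)$ in \cite{BK2}, and these eigenvalues have been studied further in \cite{Kulikov,KDL}. We know of no earlier result that gives the exact rate of approximation, or the order of the Lebesgue constant, when $c$ is proportional to $n$.

We prove both. Let $\K,\E$ be the complete elliptic integrals, and let $\Phi$ be the inverse of $k\mapsto k/\E(k)$. Fix $0<\kappa<\pi/2$ and put $k=\Phi(2\kappa/\pi)\in(0,1)$ and $k'=\sqrt{1-k^2}$. Define
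\begin{equation}\label{defg}
g(z)=\frac{\pi}{2\E(k)}\left|\Ima\int_0^z\sqrt{\frac{1-k^2t^2}{1-t^2}}\,dt\right|,\qquad
\rho^*=g(1/k)=\frac{\pi\,(\K(k')-\E(k'))}{2\E(k)},
\end{equation}
and $D_\rho=\{z\in\C:\ g(z)<\rho\}$. For $f\in L^2(I)$, let $\rho_\kappa(f)$ be the supremum of the $\rho\in(0,\rho^*]$ such that $f$ extends holomorphically to $D_\rho$. We put $\rho_\kappa(f)=0$ if there is no such $\rho$. Our main result, Theorem \ref{main}, states that for every $f\neq0$,
\begin{equation}\label{intro}
\limsup_{n\to\infty}\ \sup_{\kappa(n-1)\le c\le\kappa n}\|f-\Pi_nf\|_{L^2(I)}^{1/n}=e^{-\rho_\kappa(f)}.
\end{equation}
So the domains $D_\rho$ replace the Bernstein ellipses. Also, no nonzero function, not even an entire one, is approximated faster than $e^{-n\rho^*}$.

Our second result, Theorem \ref{lebesgue}, concerns interpolation from $V_n$ at the zeros of $(1-x^2)\psi_{n,c}'(x)$ in $I$. Its Lebesgue constant is of order $\log n$, uniformly for $0<c\le\kappa n$.

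Formula \eqref{intro} turns the choice of the bandwidth into an explicit computation. For the functions holomorphic in a thin strip $|\Ima z|<\delta$, the best choice is
\[
\frac cn=\frac\pi2-\frac\delta2\log\frac1\delta+O(\delta).
\]
It multiplies the exponent of polynomial approximation by a factor that tends to $\pi/2$. The same factor is reached by the conformal maps of N.~Hale and L.~N.~Trefethen \cite{HT}.

The proofs use the estimates of \cite{BK1,BK2} and the indefinite form $\int_I|f|^2-\lambda_n\int_\R|f|^2$ on $B_c$. Inequality \eqref{sampling} below is a Lobatto analogue of A.~Melkman's optimal sampling at the zeros of a PSWF \cite{Melkman}. Dividing a PSWF by one of its zeros underlies the quadratures of A.~Osipov and V.~Rokhlin \cite{OR}, and barycentric formulas at the prolate--Lobatto points appear in \cite{WZZ}. The direct half of \eqref{intro} follows Walsh's use of the Hermite formula. The converse needs a different idea, because the spaces $V_n$ are not nested when $c$ varies. We differentiate $\Pi_nf$ in $c$ and use the fact that $\partial_c\mathcal Q_c$ has rank two.

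Our results have three limits. The ratios $c/n\ge\pi/2$ are not treated. The rate is determined on the exponential scale only. The converse half of \eqref{intro} uses all large real values of $c$, not only the sequence $c=\kappa n$.

\smallskip
Section 2 contains estimates of the PSWFs on the real line. Section 3 deals with their growth in the complex plane and with the Lebesgue constant. Formula \eqref{intro} and its corollaries are proved in Section 4.

\smallskip
We omit $c$ from the notation and take $\psi_n(1)>0$. The norms of $L^2(I)$, $L^2(\R)$ and $C(I)$ are written $\|\cdot\|_I$, $\|\cdot\|_\R$ and $\|\cdot\|_\infty$. Unless another dependence is stated, constants depend only on $\kappa$. The integer $n$ is assumed large in terms of $\kappa$, and $o(1)$ refers to $n\to\infty$, uniformly in $c$.

\section{Bounds and estimates of the PSWFs and of their critical points.}

Throughout Sections 2 and 3 we assume that $0<c\le\kappa n$. We first list the known facts that we use.

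The function $\psi_m$ is real on $\R$, has the parity of $m$, and has exactly $m$ zeros in $(-1,1)$. If $h\in B_c$ and $a_m=\int_Ih\psi_m$, then
\begin{equation}\label{double}
\|h\|_I^2=\sum_m|a_m|^2,\qquad \|h\|_\R^2=\sum_m\frac{|a_m|^2}{\lambda_m},\qquad
\sup_\R|h|\le\sqrt{c/\pi}\,\|h\|_\R .
\end{equation}
Every sequence for which the second sum is finite arises in this way. We have $\int_Ie^{icxy}\psi_m(y)\,dy=\mu_m\psi_m(x)$, with $|\mu_m|^2=2\pi\lambda_m/c$. The eigenvalue $\lambda_m$ increases with $c$, and $m(m+1)\le\chi_m\le m(m+1)+c^2$. For all this, see \cite{ORX}.

Put $q=c^2/\chi_n$ and $Q(x)=(1-x^2)(1-qx^2)$. Theorem 1 of \cite{BK1} states that, for $m\ge2$,
\begin{equation}\label{chi}
\Phi\Big(\frac{2c}{\pi(m+1)}\Big)<\frac c{\sqrt{\chi_m}}<\Phi\Big(\frac{2c}{\pi m}\Big).
\end{equation}
Thus $q<k^2$, and $c^2/\chi_m$ stays away from $1$ for $m\ge n-1$. In this range, Theorem 2 and Corollary 1 of \cite{BK1} give
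\begin{equation}\label{endpoint}
\psi_m(1)^2\asymp m\qquad(m\ge n-1),
\end{equation}
\begin{equation}\label{wkb}
Q(x)^{1/4}\psi_n(x)=\sqrt{\frac{\pi}{2\K(\sqrt q)}}\,\sqrt t\,J_0(t)+O(1/n)\qquad(0\le x\le1),
\end{equation}
where $t=\sqrt{\chi_n}\int_x^1\sqrt{(1-qs^2)/(1-s^2)}\,ds$.

Finally, the main theorem of \cite{BK2} implies that
\begin{equation}\label{decay}
\frac1m\log\lambda_m(c)\longrightarrow-\frac{\pi^2}2\int_k^1\frac{ds}{s\,\E(s)^2}=-2\rho^*
\qquad\mbox{when } m\to\infty \mbox{ and } \frac cm\to\kappa .
\end{equation}
The last equality holds because, by Legendre's relation, the derivative in $k$ of $(\K(k')-\E(k'))/\E(k)$ is $-\pi/(2k\E(k)^2)$.

\medskip
We write $\psi=\psi_n$ and $\omega(z)=(1-z^2)\psi'(z)$, so that
\begin{equation}\label{ode}
\omega'(z)=-\chi_n(1-qz^2)\psi(z).
\end{equation}
By Rolle's theorem, applied to $\psi$ and to $\omega$, the function $\omega$ has exactly $n+1$ zeros
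\[
1=y_0>y_1>\dots>y_n=-1
\]
in $I$. These are the {\it prolate--Lobatto points}. They are simple zeros, and the signs of the $\psi(y_j)$ alternate. Equation \eqref{ode} also shows that $\psi$ and $-\omega$ remain positive on $(1,1/\sqrt q\,]$, an interval that contains $1/k$.

On $B_c$, consider the Hermitian form
\[
\B(f,h)=\int_If\bar h-\lambda_n\int_\R f\bar h .
\]
By \eqref{double}, $\B(f,f)=\sum_m(1-\lambda_n/\lambda_m)|a_m|^2$. Hence $\B(\psi,\cdot)=0$, and $\B$ is not positive definite on any subspace of dimension $n+1$. Since $B_c$ is stable under differentiation, an integration by parts gives
\begin{equation}\label{parts}
\B(\psi',h)=\big[\psi\bar h\big]_{-1}^1,\qquad h\in B_c .
\end{equation}

\begin{proposition}\label{quadrature}
All the zeros of $\omega$ are real. Moreover, for every $f\in B_c$,
\begin{equation}\label{sampling}
\B(f,f)\le\sum_{j=0}^nv_j|f(y_j)|^2,\qquad v_j=\frac{2\psi(1)^2}{(\chi_n-c^2y_j^2)\,\psi(y_j)^2}.
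\end{equation}
\end{proposition}

\begin{proof}
By \eqref{ode}, $v_0\psi'(\pm1)=\pm\psi(\pm1)$. So \eqref{parts} means that $\psi'$ lies in the kernel of the form
\[
\widetilde\B(f,h)=\B(f,h)-v_0\big(f(1)\overline{h(1)}+f(-1)\overline{h(-1)}\big).
\]
For $0<j<n$, let $\ell_j(x)=\psi'(x)/(\psi''(y_j)(x-y_j))$, which belongs to $B_c$. If $f(y_j)=0$, then $f/(x-y_j)\in B_c$, and
\[
\psi''(y_j)\,\widetilde\B(f,\ell_j)=\widetilde\B\big(f/(x-y_j),\psi'\big)=0 .
\]
It follows that $\widetilde\B(f,\ell_j)=\widetilde\B(\ell_j,\ell_j)f(y_j)$ for all $f\in B_c$. The choice $f=\psi$ gives
\[
\widetilde\B(\ell_j,\ell_j)\,\psi(y_j)=-v_0\big(\psi(1)\ell_j(1)+\psi(-1)\ell_j(-1)\big)=-\frac{2\psi(1)^2}{(1-y_j^2)\psi''(y_j)}.
\]
By \eqref{ode}, this says that $\widetilde\B(\ell_j,\ell_j)=v_j$.

Now let $h\in B_c$ vanish at $y_1,\dots,y_{n-1}$. For $f=\sum_{0<j<n} b_j\ell_j+a\psi'+bh$, we obtain
\begin{equation}\label{split}
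\B(f,f)=\sum_{j=0}^nv_j|f(y_j)|^2+|b|^2\,\widetilde\B(h,h).
\end{equation}
Suppose that $\widetilde\B(h,h)>0$. Since $\psi'(1)\neq0$, the right hand side is then a positive definite form in the $n+1$ coefficients, which is impossible. So $\widetilde\B(h,h)\le0$. Every $f\in B_c$ can be written in the above way, and \eqref{sampling} follows.

Finally, let $z_0$ be a nonreal zero of $\psi'$, and take $h=\psi'/(x-z_0)$. Since $\psi'(\bar z_0)=0$ too, the function $\psi'/((x-z_0)(x-\bar z_0))$ is in $B_c$. Pairing it with $\psi'$ gives $\widetilde\B(h,h)=0$. The function $a\psi'+bh$ vanishes at both $1$ and $-1$ only if $a=b=0$. So \eqref{split} is again positive definite, a contradiction.
\end{proof}

We next describe the envelope of $\psi$ and the spacing of the points $y_j=\cos\theta_j$.

\begin{lemma}\label{envelope}
The function $M=\psi^2+\omega^2/(\chi_nQ)$ satisfies
\[
M(\cos\theta)\asymp(\sin\theta+1/n)^{-1},\qquad 0\le\theta\le\pi .
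\]
Moreover, $\|\psi\|_\infty=\psi(1)$ and $\theta_{j+1}-\theta_j\asymp1/n$.
\end{lemma}

\begin{proof}
By \eqref{ode}, $M'=-\omega^2Q'/(\chi_nQ^2)$ and $(QM)'=Q'\psi^2$. So $M$ is even and increases on $[0,1]$, while $QM$ decreases there. Since $M(y_j)=\psi(y_j)^2$ for all $j$, we get $\|\psi\|_\infty=\psi(1)$.

In \eqref{wkb} we have $Q\asymp\sin^2\theta$ and $dt/d\theta\asymp n$. Together with \eqref{endpoint}, this gives $\psi(\cos\theta)^2\le C(\sin\theta+1/n)^{-1}$. It also gives a constant $L$ such that every subinterval of $[0,\pi/2]$ of length $L/n$ contains a point where $Q^{1/4}\psi\ge1/C$ and a point where $Q^{1/4}\psi\le-1/C$. Hence $\theta_{j+1}-\theta_j\le C/n$.

For $0\le x\le1$ we have $M(x)\le\psi(y_j)^2$, where $y_j$ is the smallest prolate--Lobatto point with $y_j\ge x$. This proves the upper bound for $M$. If $\theta\le\pi/2-L/n$, the lower bound follows from $M(\cos\theta)\ge\psi(\cos\theta')^2$, for a suitable $\theta'\in[\theta,\theta+L/n]$. For the remaining $\theta\le\pi/2$, it follows from the monotonicity of $QM$.

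Between $y_{j+1}$ and $y_j$, the variation of $\psi$ is at least the maximum of $\sqrt M$ on that interval. On the other hand, $|d\psi/d\theta|=|\omega|/\sin\theta\le\sqrt{\chi_nM}$. Therefore $\theta_{j+1}-\theta_j\ge\chi_n^{-1/2}$.
\end{proof}

\begin{lemma}\label{gaps}
There is $\vartheta<1$ such that $\lambda_{m+1}\le\vartheta\lambda_m$ for all $m\ge n-1$. Moreover, $\chi_{n+1}-\chi_n\ge n/C$.
\end{lemma}

\begin{proof}
Apply \eqref{parts} with $m+1$ in place of $n$, and with $h=\psi_m$. Using $\|\psi_{m+1}'\|_\R\le c\|\psi_{m+1}\|_\R$, we find
\[
2\psi_{m+1}(1)\psi_m(1)=(\lambda_m-\lambda_{m+1})\int_\R\psi_{m+1}'\psi_m\le c\,\frac{\lambda_m-\lambda_{m+1}}{\sqrt{\lambda_m\lambda_{m+1}}}.
\]
By \eqref{endpoint}, the left hand side is at least $c/C$. This gives the first claim.

Let $u$ be the even one and $v$ the odd one of $\psi_n,\psi_{n+1}$. Green's formula on $[0,1]$ gives
\[
|u(0)v'(0)|=(\chi_{n+1}-\chi_n)\left|\int_0^1uv\right|\le\frac{\chi_{n+1}-\chi_n}2 .
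\]
By Lemma \ref{envelope}, for $n$ and for $n+1$, we have $|u(0)|\asymp1$ and $|v'(0)|\asymp n$.
\end{proof}

\section{Estimates in the complex plane and the Lebesgue constant.}

\subsection{Growth of band-limited functions.}

In the upper half-plane, $g$ is the imaginary part of
\[
\Theta(z)=\frac\kappa k\int_0^z\sqrt{\frac{1-k^2t^2}{1-t^2}}\,dt,
\]
where the root is positive on $(-1,1)$. This is a Schwarz--Christoffel map onto
\[
\{\Ima w>\rho^*\}\cup\{|\Rea w|<\pi/2,\ \Ima w>0\}.
\]
Hence $g$ is continuous on $\C$, vanishes on $I$, and equals $\rho^*$ on the two real rays $|x|\ge1/k$. It is harmonic in the complement $\Omega$ of $I$ and of these rays, and $g(z)=\kappa|\Ima z|+O(1)$.

For $0<\rho<\rho^*$, the boundary $\Gamma_\rho$ of $D_\rho$ is an analytic Jordan curve in $\Omega$ that surrounds $I$. By Section 2, $\omega$ has no zero in $\Omega$. For $\rho>\rho^*$, the open set $D_\rho$ contains $\R$.

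\begin{lemma}\label{BW}
Let $h$ be entire of exponential type at most $\kappa n$, and bounded on $\R$. Then
\[
|h(z)|\le Cn\,e^{ng(z)}\Big(\|h\|_I+e^{-n\rho^*}\sup_\R|h|\Big),\qquad z\in\C .
\]
\end{lemma}

\begin{proof}
Put $A=\sup_\R|h|$. By Bernstein's inequality, $|h^{(j)}|\le(\kappa n)^jA$ on $\R$. So, for a large constant $L$, the Taylor polynomial $P$ of $h$ of degree $Ln$ satisfies $\|h-P\|_\infty\le e^{-n\rho^*}A$. Since $\|P\|_\infty\le(Ln+1)\|P\|_I$, the inequality holds on $I$. It clearly holds on the two rays.

The function $\log|h|-ng$ is subharmonic in $\Omega$. It is bounded above, because $|h(z)|\le Ae^{\kappa n|\Ima z|}$. The extended maximum principle completes the proof.
\end{proof}

The next inequality has no loss at all, which is what the Lebesgue constant requires. We fix $\Gamma=\Gamma_{\rho^*/2}$.

\begin{lemma}\label{sharp}
For $p\in V_n$ and $z\in\Gamma$, we have $|p(z)|\le Cn^{-1}\|p\|_I\,|\omega(z)|$.
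\end{lemma}

\begin{proof}
We may assume that $\|p\|_I=1$ and that $z$ is not real. Put
\[
\mathcal C[u](z)=\int_\R\frac{(\mathbf 1_I(x)-\lambda_n)\,u(x)}{x-z}\,dx .
\]
The function $x\mapsto\big(p(x)\psi'(z)-\psi'(x)p(z)\big)/(x-z)$ is in $B_c$, so it is $\B$-orthogonal to $\psi$. Together with an integration by parts, this gives
\begin{equation}\label{cauchy}
\psi'(z)\,\mathcal C[p\psi](z)=p(z)\,\mathcal C[\psi'\psi](z)=p(z)\left(\frac{\psi(1)^2}{1-z^2}+\frac12\,\mathcal C[\psi^2]'(z)\right).
\end{equation}
By \eqref{endpoint}, it is enough to bound $\mathcal C[p\psi]$ and $\mathcal C[\psi^2]'$ by a constant on $\Gamma\setminus\R$.

Let $u=p\psi$ or $u=\psi^2$. By \eqref{double}, $\int_\R|\mathbf 1_I-\lambda_n|\,|u|\le2$. Fix two small closed discs in $D_{3\rho^*/4}\setminus I$, centered at the two real points of $\Gamma$. We have $\lambda_n(c)\le\lambda_n(\kappa n)=e^{-2n(\rho^*+o(1))}$. So Lemma \ref{BW}, applied to $\sqrt{\lambda_n}\,p$ and $\sqrt{\lambda_n}\,\psi$, shows that $|\lambda_nu|\le1$ on these discs.

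In the integral that defines $\mathcal C[u](z)$, replace the real diameters of the discs by the half circles lying in the half-plane that does not contain $z$. The new path stays at a fixed distance from $z$, and the required bounds follow.
\end{proof}

\subsection{Interpolation at the prolate--Lobatto points.}

\begin{theorem}\label{lebesgue}
Let $0<\kappa<\pi/2$. There are constants $C$ and $n_0$ such that the following holds for $n\ge n_0$ and $0<c\le\kappa n$. For each $f\in C(I)$, there is a unique $\mathcal I_nf\in V_n$ that agrees with $f$ at $y_0,\dots,y_n$. Moreover,
\[
\|\mathcal I_nf\|_I\le C\|f\|_\infty,\qquad
C^{-1}\log n\le\sup_{\|f\|_\infty\le1}\|\mathcal I_nf\|_\infty\le C\log n .
\]
\end{theorem}

\begin{proof}
Let $p\in V_n$ satisfy $\max_j|p(y_j)|\le1$. We first prove that $\|p\|_I\le C$. This gives existence, uniqueness and the first inequality.

Write $p=p_0+a\psi$, with $p_0\in V_{n-1}$. By \eqref{endpoint} and Lemma \ref{envelope}, $v_j\le C/n$. So Lemma \ref{gaps} and \eqref{sampling} give
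\[
(1-\vartheta)\|p_0\|_I^2\le\B(p,p)\le C .
\]
To bound $a$, we use \eqref{ode} and the residue theorem to write
\[
\sum_{j=0}^n\frac{p(y_j)}{\omega'(y_j)}=\frac1{2\pi i}\oint_\Gamma\frac{p_0(z)}{\omega(z)}\,dz-a\sum_{j=0}^n\frac1{\chi_n-c^2y_j^2}.
\]
By Lemma \ref{envelope},
\begin{equation}\label{omega}
|\omega'(y_j)|\asymp n^2(\sin\theta_j+1/n)^{-1/2},\qquad |\omega(\cos\theta)|\le Cn\sqrt{\sin\theta}.
\end{equation}
So the left hand side is $O(1/n)$. The integral is $O(1/n)$ by Lemma \ref{sharp}, and the last sum is at least $(n+1)/\chi_n$. Thus $|a|\le C$.

Now let $L_j(x)=\omega(x)/(\omega'(y_j)(x-y_j))$. For $x\in I$, the residue theorem gives
\[
p(x)-\sum_{j=0}^np(y_j)L_j(x)=\frac{\omega(x)}{2\pi i}\oint_\Gamma\frac{p(z)\,dz}{\omega(z)(z-x)} .
\]
This is $O(1)$, by Lemma \ref{sharp} and \eqref{omega}. So it remains to show that $\max_I\sum_j|L_j|\asymp\log n$.

Let $x=\cos\theta$. By the mean value theorem, \eqref{ode} and Lemma \ref{envelope}, we have $|L_j(x)|\le C$ when $j\in\{0,n\}$ or $|\theta-\theta_j|\le1/n$. For the other $j$, we use \eqref{omega} and the inequality $\sqrt{\sin\theta\sin\theta_j}\le\sin\frac{\theta+\theta_j}2$ to get
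\[
|L_j(x)|\le\frac{C\sqrt{\sin\theta\sin\theta_j}}{n\,|\cos\theta-\cos\theta_j|}\le\frac{C}{n\,|\theta-\theta_j|}.
\]
The $\theta_j$ are separated by $1/(Cn)$, so the sum is at most $C\log n$.

Conversely, let $x$ be a zero of $\psi$ nearest to $0$. Then $|x|\le C/n$ and $|\omega(x)|=\sqrt{\chi_nQ(x)M(x)}\asymp n$. Hence $|L_j(x)|\ge1/(Cn|x-y_j|)$ when $|y_j|\le1/2$. Since consecutive points are at most $C/n$ apart, the sum is at least $C^{-1}\log n$.
\end{proof}

\section{The exact rate of convergence and corollaries.}

From now on, $c$ belongs to $\Delta_n=[\kappa(n-1),\kappa n]$. By \eqref{chi} and \eqref{decay},
\[
q\to k^2,\qquad \frac{\sqrt{\chi_n}}n\to\frac\kappa k,\qquad
\lambda_m=e^{-2n(\rho^*+o(1))}\quad\mbox{for } m=n+o(n).
\]
Combining \eqref{double} with Lemma \ref{BW}, we get
\begin{equation}\label{Vn}
|p(z)|\le e^{n(g(z)+o(1))}\|p\|_I,\qquad p\in V_{n+1},\quad z\in\C .
\end{equation}

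\subsection{Approximation of holomorphic functions.}

\begin{lemma}\label{growth}
We have $n^{-1}\log|\omega|\to g$, locally uniformly in $\Omega$.
\end{lemma}

\begin{proof}
The functions $u_n=n^{-1}\log|\omega|$ are harmonic in $\Omega$. By \eqref{ode}, $\|\psi'\|_\infty\le\chi_n\psi(1)$. Also, $\|\psi'\|_\R\le c\lambda_n^{-1/2}$. So Lemma \ref{BW} gives $u_n\le g+o(1)$, locally uniformly.

By the maximum principle, $\max_{\Gamma_\sigma}u_n$ increases with $\sigma\in(0,\rho^*)$. It is nonnegative, since $\|\omega\|_\infty\ge1$. By Harnack's theorem, every sequence of these functions has a subsequence that converges locally uniformly to a harmonic function $u\le g$.

The functions $w_n=\omega'/(n\omega)=2\partial_zu_n$ satisfy, by \eqref{ode},
\[
w_n^2+\frac{w_n'}n+\frac{2qz}{n(1-qz^2)}\,w_n+\frac{\chi_n}{n^2}\,\frac{1-qz^2}{1-z^2}=0 .
\]
In the limit, $(\partial_zu)^2=(\partial_zg)^2$. Since $\Omega$ is connected, $u=\pm g+b$ for some constant $b$. Now $\max_{\Gamma_\sigma}u=\pm\sigma+b$ is nondecreasing in $\sigma$ and lies in $[0,\sigma]$. This forces $u=g$.
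\end{proof}

\begin{proposition}\label{direct}
Let $0<\sigma<\tau<\rho^*$. If $f$ is holomorphic near $\overline{D_\tau}$ and $|f|\le1$ on $\overline{D_\tau}$, then there is $p\in V_n$ with
\[
\|f-p\|_\infty\le e^{-n(\sigma-o(1))}.
\]
Here $o(1)$ depends on $\sigma$ and $\tau$, but not on $f$.
\end{proposition}

\begin{proof}
Let $h=\sum_{0<j<n}f(y_j)\ell_j\in B_c$, with the $\ell_j$ from the proof of Proposition \ref{quadrature}. For $r\in\{\sigma,\tau\}$ and real $x\notin\Gamma_r$, the residue theorem gives
\[
f(x)\mathbf 1_{D_r}(x)-h(x)=\frac{\psi'(x)}{2\pi i}\oint_{\Gamma_r}\frac{f(z)\,dz}{\psi'(z)(z-x)} .
\]
By Lemma \ref{growth}, $\|f-h\|_\infty\le e^{-n(\sigma-o(1))}$.

Choose $a>1$ with $\sigma<g(a)<\tau$. Using $r=\tau$ for $|x|\le a$ and $r=\sigma$ for $|x|>a$, we obtain
\[
\|h\|_\R\le\sqrt{2a}+e^{-n(\sigma-o(1))}\|\psi'\|_\R\le e^{n(\rho^*-\sigma+o(1))}.
\]
Take $p=\Pi_nh$. By \eqref{double}, $\|h-p\|_I\le\sqrt{\lambda_n}\,\|h\|_\R$ and $\|h-p\|_\R\le\|h\|_\R$. Lemma \ref{BW} then gives $\|h-p\|_\infty\le e^{-n(\sigma-o(1))}$.
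\end{proof}

\subsection{The converse, and saturation.}

Let $f\in L^2(I)$ be even or odd, with $\|f\|_I\le1$. Assume that, for some $\rho>0$ and all large $n$,
\begin{equation}\label{hyp}
\|f-\Pi_nf\|_I\le e^{-n\rho}\qquad\mbox{for all } c\in\Delta_n .
\end{equation}
Put $e_c(x)=\cos cx$ if $f$ is even, and $e_c(x)=\sin cx$ if $f$ is odd. For fixed $n$, the entire function $p=\Pi_nf$ depends smoothly on $c$, because the eigenvalues of $\mathcal Q_c$ are simple. We write $\dot p=\partial_cp$.

\begin{lemma}\label{key}
For $c\in\Delta_n$, we have $\dot p=\beta e_c+h$, where $\beta\in\C$, $h\in B_c$, and
\[
\|\dot p\|_I\le e^{-n(\rho-o(1))},\qquad |\beta|+\|h\|_\R\le e^{n(\rho^*-\rho+o(1))}.
\]
\end{lemma}

\begin{proof}
{\it Step 1: the norm of $\dot p$ on $I$.} By Lemma \ref{gaps}, there is a rectangle of perimeter $O(n^2)$ that surrounds exactly $\chi_0,\dots,\chi_n$ and stays at distance at least $1$ from the spectrum of $\mathcal L_c$. We have $\mathcal L_{c'}=\mathcal L_c+(c'^2-c^2)x^2$. So the Riesz formula extends $\Pi_n$ holomorphically to the complex disc $|c'-c|\le1/(5c)$, with norm $O(n^2)$. Hence $\|\partial_c^N\Pi_n\|\le C_Nn^{N+2}$ for every $N$.

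Apply the Landau--Kolmogorov inequality to $c\mapsto f-\Pi_nf$ on $\Delta_n$. With \eqref{hyp}, it gives
\[
\|\dot p\|_I\le C_N\,n^{1+2/N}e^{-n\rho(1-1/N)} .
\]
Since $N$ is arbitrary, the first estimate follows.

\smallskip
{\it Step 2: the coefficients of $\dot p$.} From now on, all indices of summation have the parity of $f$. Put $a_l=\int_If\psi_l$ and $b_m=\int_Ie_c\psi_m$. Then
\begin{equation}\label{bm}
b_m^2=|\mu_m|^2\psi_m(1)^2=\frac{2\pi}c\,\lambda_m\psi_m(1)^2 .
\end{equation}
The kernel of $\partial_c\mathcal Q_c$ is $\pi^{-1}\cos c(x-y)$. Differentiating $\mathcal Q_c\psi_l=\lambda_l\psi_l$, we therefore find
\[
(\lambda_l-\lambda_m)\int_I\dot\psi_l\psi_m=\frac{b_lb_m}\pi,\qquad l\neq m .
\]
Thus, for $m>n$,
\begin{equation}\label{coeff}
\int_I\dot p\,\psi_m=b_mF(\lambda_m),\qquad F(\zeta)=\frac1\pi\sum_{l\le n}\frac{a_lb_l}{\lambda_l-\zeta}.
\end{equation}
Put $\lambda=\lambda_{n+1}$ and $G=\sqrt\lambda\,F$. For $l\le n$ and $|\zeta|\le\lambda$, we have $|\lambda_l-\zeta|\ge(1-\vartheta)\lambda_l$. Also, $\psi_l(1)\le e^{o(n)}$ by \eqref{Vn}. So $G$ is holomorphic near the disc $|\zeta|\le\lambda$, and $|G|\le e^{o(n)}$ on it. On the other hand, \eqref{coeff}, \eqref{bm} and \eqref{endpoint} give
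\begin{equation}\label{Gsmall}
|G(\lambda_m)|\le C\sqrt{\lambda/\lambda_m}\,\|\dot p\|_I,\qquad m>n .
\end{equation}

\smallskip
{\it Step 3: removal of the factor $\sqrt{\lambda/\lambda_m}$.} Let $j=\lfloor n^{2/3}\rfloor$. Let $m_1<\dots<m_j$ be the first $j$ integers larger than $n+1$ with the parity of $f$, and put $\zeta_i=\lambda_{m_i}$. Since $m_j=n+o(n)$, inequality \eqref{Gsmall} gives $|G(\lambda_m)|\le e^{-n(\rho-o(1))}$ for $n<m\le m_j$.

We interpolate $G$ at $\zeta_1,\dots,\zeta_j$ by a polynomial of degree less than $j$, and evaluate at a point $\zeta\in[0,\zeta_j]$. By Lemma \ref{gaps}, $\zeta_{i+1}\le\vartheta\zeta_i$ and $\zeta_i\le\vartheta^i\lambda$. So each Lagrange basis polynomial is bounded at $\zeta$ by
\[
\prod_{i'\neq i}\frac{\zeta_{i'}}{|\zeta_i-\zeta_{i'}|}\le(1-\vartheta)^{-j}=e^{o(n)}.
\]
By Hermite's formula on the circle of radius $\lambda$, the remainder is at most
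\[
e^{o(n)}\prod_{i=1}^j\frac{\zeta_i}{\lambda-\zeta_i}\le e^{o(n)}\,\vartheta^{j^2/2}.
\]
This is smaller than any exponential in $n$, because $j^2/n\to\infty$. We conclude that
\begin{equation}\label{Gall}
|G(0)|+\sup_{m>n}|G(\lambda_m)|\le e^{-n(\rho-o(1))}.
\end{equation}

\smallskip
{\it Step 4: conclusion.} Put $\beta=F(0)$. By \eqref{Gall}, it has the required size. By \eqref{coeff}, we have $\dot p=\beta e_c+h$ on $I$, where
\[
h=\Pi_n\dot p-\beta\,\Pi_ne_c+\sum_{m>n}b_m\big(F(\lambda_m)-\beta\big)\psi_m .
\]
By \eqref{double} and \eqref{bm}, $\|\Pi_n\dot p\|_\R\le\lambda^{-1/2}\|\dot p\|_I$ and $\|\Pi_ne_c\|_\R\le e^{o(n)}$. The square of the $L^2(\R)$ norm of the last sum is at most
\[
\frac C\lambda\sum_{m>n}m\,|G(\lambda_m)-G(0)|^2 .
\]
For $m\le n^2$ we use \eqref{Gall}. For $m>n^2$, the Schwarz lemma gives $|G(\lambda_m)-G(0)|\le e^{o(n)}\vartheta^{m-n-1}$, so these terms are negligible. Hence $h\in B_c$, with the stated bound. The identity $\dot p=\beta e_c+h$ extends from $I$ to $\C$ by analyticity.
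\end{proof}

\begin{proposition}\label{converse}
Let $f\in L^2(I)$ satisfy \eqref{hyp} for all large $n$. Then $f$ extends holomorphically to $D_\rho$. If $\rho>\rho^*$, then $f=0$.
\end{proposition}

\begin{proof}
The projection $\Pi_n$ preserves parity, so we may assume that $f$ is even or odd, with $\|f\|_I\le1$. Put $P_c=\Pi_nf$ for $\kappa(n-1)<c\le\kappa n$. On this interval, Lemmas \ref{key} and \ref{BW} give
\begin{equation}\label{speed}
|\partial_cP_c(z)|\le e^{n(g(z)-\rho+o(1))},\qquad z\in\C .
\end{equation}
At $c=\kappa n$, the function $P_c$ jumps by $a_{n+1}\psi_{n+1}$, with $|a_{n+1}|\le e^{-n\rho}$. By \eqref{Vn}, this jump also satisfies the bound \eqref{speed}. So $P_c$ converges locally uniformly in $D_\rho$, as $c\to\infty$, to a holomorphic function $\widetilde f$. By \eqref{hyp}, $\widetilde f=f$ almost everywhere on $I$.

Assume now that $\rho>\rho^*$, so that $\widetilde f$ is analytic on $\R$. We claim that $\|P_c\|_\R$ is bounded. With the notation of Lemma \ref{key}, $P_c-P_{c_0}$ is the sum of the jumps and of
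\[
\int_{c_0}^c\beta(s)e_s\,ds+\int_{c_0}^ch_s\,ds .
\]
The numbers $\beta(s)$, and the $L^2(\R)$ norms of $h_s$ and of the jumps, decrease exponentially. By Plancherel's theorem, the first integral has squared norm $\pi\int_{c_0}^c|\beta|^2$. This proves the claim.

Let $\varphi$ be smooth, with compact support in $(1/k,\infty)$. Since $\chi_n/c^2\to k^{-2}$, we have $c^2x^2-\chi_l\ge c^2/C_\varphi$ on this support, for all $l\le n$. The differential equation for $\psi_l$ and two integrations by parts give
\[
\left|\int_\R\psi_l\varphi\right|=\left|\int_\R\psi_l\left((1-x^2)\Big(\frac{\varphi}{c^2x^2-\chi_l}\Big)'\right)'\right|\le\frac{C_\varphi}{c^2\sqrt{\lambda_l}} .
\]
By the Cauchy--Schwarz inequality and \eqref{double},
\[
\left|\int_\R P_c\,\varphi\right|\le C_\varphi\,c^{-2}\sqrt{n+1}\,\|P_c\|_\R\longrightarrow0 .
\]
So $\widetilde f$ vanishes on $(1/k,\infty)$, and hence on $\R$.
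\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $0<\kappa<\pi/2$, and let $f\in L^2(I)$ be nonzero. Then
\[
\limsup_{n\to\infty}\ \sup_{c\in\Delta_n}\|f-\Pi_nf\|_I^{1/n}=e^{-\rho_\kappa(f)} .
\]
If $f$ is continuous, the same equality holds with $\|f-\Pi_nf\|_\infty$ or $\|f-\mathcal I_nf\|_\infty$ in place of $\|f-\Pi_nf\|_I$.
\end{theorem}

\begin{proof}
By \eqref{Vn} and Theorem \ref{lebesgue}, $\Pi_n$ and $\mathcal I_n$ are projections of $C(I)$ onto $V_n$ with norm $e^{o(n)}$. So the three upper bounds follow from Proposition \ref{direct} when $\rho_\kappa(f)>0$. They are immediate when $\rho_\kappa(f)=0$.

Both uniform errors are at least $2^{-1/2}\|f-\Pi_nf\|_I$. So, if one of the three limits were smaller than $e^{-\rho_\kappa(f)}$, then \eqref{hyp} would hold for some $\rho>\rho_\kappa(f)$. If $\rho_\kappa(f)<\rho^*$, this contradicts the first part of Proposition \ref{converse}. If $\rho_\kappa(f)=\rho^*$, it contradicts the second part.
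\end{proof}

\subsection{Optimality and the choice of the bandwidth.}

The exponential order of the Kolmogorov widths of classes of holomorphic functions is classical, see \cite{Widom}. The first corollary says that prolate interpolation attains it for the domains $D_\rho$.

\begin{corollary}
Let $0<\rho\le\rho^*$, and let $\mathcal H_\rho$ be the set of holomorphic functions on $D_\rho$ that are bounded by $1$. Then
\[
\sup_{f\in\mathcal H_\rho}\|f-\mathcal I_nf\|_\infty=e^{-n(\rho+o(1))}.
\]
For every subspace $W$ of $L^2(I)$ of dimension $n+1$, some $f\in\mathcal H_\rho$ is at distance at least $e^{-n(\rho+o(1))}$ from $W$.
\end{corollary}

\begin{proof}
The upper bound follows from Proposition \ref{direct} and Theorem \ref{lebesgue}. For the lower bounds, choose $p\in V_{n+1}$ orthogonal to $W$, with $\|p\|_I=1$. By \eqref{Vn}, $e^{-n(\rho+o(1))}p$ belongs to $\mathcal H_\rho$.
\end{proof}

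We finally let $\kappa$ vary. For $\delta>0$, let $k_\delta\in(0,1)$ be the solution of
\begin{equation}\label{best}
\int_0^\delta\sqrt{\frac{1+k^2y^2}{1+y^2}}\,dy=\K(k')-\E(k').
\end{equation}
It exists and is unique, because the left hand side increases with $k$, while the right hand side decreases from $+\infty$ to $0$. Let $\kappa_\delta=\pi k_\delta/(2\E(k_\delta))$, and let $r(\delta)$ be the corresponding value of $\rho^*$.

\begin{corollary}\label{strip}
Every $f$ holomorphic in the strip $|\Ima z|<\delta$ satisfies $\rho_{\kappa_\delta}(f)\ge r(\delta)$. For $f(x)=(x^2+\delta^2)^{-1}$ there is equality, and $\rho_\kappa(f)<r(\delta)$ for every other $\kappa\in(0,\pi/2)$. The exponent $r(\delta)$ is larger than the exponent $\operatorname{arsinh}\delta$ of polynomial approximation. As $\delta\to0$,
\[
\kappa_\delta=\frac\pi2-\frac\delta2\log\frac1\delta+O(\delta),\qquad
r(\delta)=\frac\pi2\,\delta-\frac{\delta^2}2\log\frac1\delta+O(\delta^2).
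\]
\end{corollary}

\begin{proof}
In the open first quadrant, $(1-k^2z^2)/(1-z^2)$ has positive imaginary part, so $0<\arg\Theta'<\pi/2$. Hence $g$ increases with $|\Rea z|$ and with $|\Ima z|$. It follows that $D_\rho$ lies in the strip when $\rho\le g(i\delta)$. So
\[
\rho_\kappa(f)\ge\min\big(g(i\delta),\rho^*\big),
\]
with equality for $f=(x^2+\delta^2)^{-1}$.

By \eqref{defg}, $g(i\delta)$ increases strictly with $k$, starting from $\operatorname{arsinh}\delta$ at $k=0$. By \eqref{decay}, $\rho^*$ decreases strictly with $k$. The minimum is therefore largest exactly when the two are equal, which is \eqref{best}.

As $\delta\to0$, the left hand side of \eqref{best} is $\delta+O(\delta^3)$, and the right hand side is $\frac\pi4k'^2+O(k'^4)$. So $k'^2=4\delta/\pi+O(\delta^2)$. The expansions now follow from $\E(k)=1+\frac12k'^2\log(1/k')+O(k'^2)$.
\end{proof}

\begin{remark}
A proportional bandwidth does not always help. Since $\E(k)>\pi k'/2$, we have $g(x)<\operatorname{arcosh}x$ for all real $x>1$. So, by Theorem \ref{main}, polynomials approximate $f(x)=1/(x-x_0)$, with $x_0>1$, strictly faster than the PSWFs, whatever the ratio $\kappa\in(0,\pi/2)$.
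\end{remark}

\begin{thebibliography}{99}

\bibitem{BK1} A. Bonami and A. Karoui, Uniform approximation and explicit estimates for the prolate spheroidal wave functions, arXiv:1405.3676. The numbering used here is that of the version of May 2014.

\bibitem{BK2} A. Bonami and A. Karoui, Spectral decay of time and frequency limiting operator, {\it Appl. Comput. Harmon. Anal.} {\bf 42} (2017), 1--20.

\bibitem{BK3} A. Bonami and A. Karoui, Approximations in Sobolev spaces by prolate spheroidal wave functions, {\it Appl. Comput. Harmon. Anal.} {\bf 42} (2017), 361--377.

\bibitem{Boyd1} J. P. Boyd, Approximation of an analytic function on a finite real interval by a bandlimited function and conjectures on properties of prolate spheroidal functions, {\it Appl. Comput. Harmon. Anal.} {\bf 15} (2003), 168--176.

\bibitem{Boyd2} J. P. Boyd, Prolate spheroidal wavefunctions as an alternative to Chebyshev and Legendre polynomials for spectral element and pseudospectral algorithms, {\it J. Comput. Phys.} {\bf 199} (2004), 688--716.

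\bibitem{CGH} Q.-Y. Chen, D. Gottlieb and J. S. Hesthaven, Spectral methods based on prolate spheroidal wave functions for hyperbolic PDEs, {\it SIAM J. Numer. Anal.} {\bf 43} (2005), 1912--1933.

\bibitem{HT} N. Hale and L. N. Trefethen, New quadrature formulas from conformal maps, {\it SIAM J. Numer. Anal.} {\bf 46} (2008), 930--948.

\bibitem{Kulikov} A. Kulikov, Sharp estimates for eigenvalues of localization operators before the plunge region, arXiv:2603.07407.

\bibitem{KDL} A. Kulikov and M. Dam Larsen, Sharp estimates for eigenvalues of localization operators with applications to area laws, arXiv:2603.23832.

\bibitem{MS} J. Meixner and F. W. Sch\"afke, {\it Mathieusche Funktionen und Sph\"aroidfunktionen}, Springer, Berlin, 1954.

\bibitem{Melkman} A. A. Melkman, $n$-widths and optimal interpolation of time- and band-limited functions, in {\it Optimal Estimation in Approximation Theory}, Plenum, New York, 1977, 55--68.

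\bibitem{OR} A. Osipov and V. Rokhlin, Detailed analysis of prolate quadratures and interpolation formulas, arXiv:1208.4816.

\bibitem{ORX} A. Osipov, V. Rokhlin and H. Xiao, {\it Prolate Spheroidal Wave Functions of Order Zero}, Springer, New York, 2013.

\bibitem{SP} D. Slepian and H. O. Pollak, Prolate spheroidal wave functions, Fourier analysis and uncertainty I, {\it Bell System Tech. J.} {\bf 40} (1961), 43--63.

\bibitem{Walsh} J. L. Walsh, {\it Interpolation and Approximation by Rational Functions in the Complex Domain}, Amer. Math. Soc. Colloq. Publ., vol. 20, 1935.

\bibitem{Wang1} L.-L. Wang, Analysis of spectral approximations using prolate spheroidal wave functions, {\it Math. Comp.} {\bf 79} (2010), 807--827.

\bibitem{Wang2} L.-L. Wang, A review of prolate spheroidal wave functions from the perspective of spectral methods, {\it J. Math. Study} {\bf 50} (2017), 101--143.

\bibitem{WZZ} L.-L. Wang, J. Zhang and Z. Zhang, On $hp$-convergence of prolate spheroidal wave functions and a new well-conditioned prolate-collocation scheme, {\it J. Comput. Phys.} {\bf 268} (2014), 377--398.

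\bibitem{Widom} H. Widom, Rational approximation and $n$-dimensional diameter, {\it J. Approx. Theory} {\bf 5} (1972), 343--361.

\end{thebibliography}
\end{document}
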